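\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Packing cliques in edge-weighted graphs: the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge2$, let $n\in r\N$ be large in terms of $r$, and let $t\in(0,1)$. We show that if the edges of $K_n$ have weights in $[0,1]$ and every weighted degree exceeds $(\frac1r+(1-\frac1r)t)n-1$, then there is a $K_r$-factor all of whose cliques weigh more than $t\binom r2$. The degree bound is exactly best possible. This proves a conjecture of Balogh, Kemkes, Lee and Young for all $r$ and $t$, and removes its error term. We also determine the exact threshold for tilings of every smaller size. For $K_4$-factors we give a separate short proof which works for every $n\in4\N$.
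\end{abstract}

\section{Introduction}

A family of vertex-disjoint copies of a graph $H$ in a graph $G$ is called an \emph{$H$-tiling}, and it is an \emph{$H$-factor} if no vertex of $G$ is left uncovered. Much of extremal graph theory asks how large the minimum degree must be to force a spanning structure of this kind. For perfect matchings the answer follows from Dirac's theorem~\cite{Dirac}. Corr\'adi and Hajnal~\cite{CH} found it for triangle factors, and Hajnal and Szemer\'edi for all cliques.

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
For $n\in r\N$, every $n$-vertex graph of minimum degree at least $(1-\frac1r)n$ has a $K_r$-factor.
\end{theorem}

We refer to Kierstead and Kostochka~\cite{KK} for a short proof, and to K\"uhn and Osthus~\cite{KO} for general graphs $H$. The subject of this paper is the analogue of Theorem~\ref{thm:HS} in which the edges carry weights.

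\subsection{Weighted Hajnal--Szemer\'edi}

Let $G$ be a complete graph with a weight function $w:E(G)\to[0,1]$. The \emph{weighted degree} of a vertex is the total weight of the edges containing it, and $\delta^w(G)$ denotes the least weighted degree. For $t\in(0,1)$, a copy of $K_r$ is \emph{$t$-heavy} if its edges have total weight greater than $t\binom r2$. A $K_r$-factor is $t$-heavy if all its cliques are. Balogh, Kemkes, Lee and Young introduced the problem of forcing such a factor and predicted its asymptotic answer.

\begin{conjecture}[\cite{BKLY}]\label{conj}
Fix $r\ge2$, $t\in(0,1)$ and $\mu>0$, and let $n\in r\N$ be sufficiently large. Then every edge-weighted complete graph $G$ on $n$ vertices with $\delta^w(G)\ge(\frac1r+(1-\frac1r)t+\mu)n$ has a $t$-heavy $K_r$-factor.
\end{conjecture}

The lower bound comes from a construction in~\cite{BKLY}, which we describe for an arbitrary integer $1\le k\le n/r$. Fix a set $W$ of $k-1$ vertices. Give weight $1$ to the edges meeting $W$ and weight $t$ to all others. Each $t$-heavy clique meets $W$, so there are no $k$ disjoint ones, while the minimum weighted degree is $k-1+t(n-k)$.

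Conjecture~\ref{conj} was proved in~\cite{BKLY} for $r=2$, and for every $r$ when $t$ is small in terms of $r$. The same paper shows that $\delta^w(G)\ge(\frac{1+t}2+o(1))n$ suffices for all $r$ and $t$. Balogh, Molla and Sharifzadeh~\cite{BMS} settled the case $r=3$, and Sun, Wei and Yang~\cite{SWY} settled the case $r=4$. As far as we know, the conjecture has remained open for each $r\ge5$. We prove it in full, and show that the construction above is exactly optimal for every $k$.

\begin{theorem}[Main theorem]\label{thm:main}
For every $r\ge2$ there is $n_0=n_0(r)$ such that the following holds for all $n\ge n_0$, all $t\in(0,1)$ and all integers $1\le k\le n/r$. If $G$ is an edge-weighted complete graph on $n$ vertices with
\[
\delta^w(G)>k-1+t(n-k),
\]
then $G$ contains $k$ vertex-disjoint $t$-heavy copies of $K_r$. In particular, if $n\in r\N$ and
\[
\delta^w(G)>\Big(\frac1r+\Big(1-\frac1r\Big)t\Big)n-1,
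\]
then $G$ has a $t$-heavy $K_r$-factor.
\end{theorem}

Note that $n_0$ does not depend on $t$. In the case studied in~\cite{SWY} we can also drop the assumption that $n$ is large.

\begin{theorem}\label{thm:four}
For every $n\in4\N$ and $t\in(0,1)$, each edge-weighted complete graph $G$ on $n$ vertices with $\delta^w(G)>\frac{1+3t}4n-1$ has a $t$-heavy $K_4$-factor.
\end{theorem}

\noindent\textbf{Related work.}
Weighted versions of the theorems of Tur\'an and of Andr\'asfai, Erd\H os and S\'os arise in Ramsey--Tur\'an theory; see~\cite{BBL,LR}. Balogh, Csaba, Pluh\'ar and Treglown~\cite{BCPT} proved a discrepancy version of Theorem~\ref{thm:HS}. There one controls the weight of the whole factor, whereas here each clique must be heavy separately. In this respect our problem is closer to the judicious partitioning problems surveyed by Bollob\'as and Scott~\cite{BS}.

\medskip
\noindent\textbf{Notation.}
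We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$. Let $a$ be a real function on the pairs of a finite set $V$, and put $a(vv):=0$. For $v\in V$ and $S,S'\subseteq V$ let
\[
a(S):=\sum_{e\in\binom S2}a(e),\qquad a(v,S):=\sum_{u\in S}a(uv),\qquad a(S,S'):=\sum_{v\in S}a(v,S').
\]
For nonempty sets let $\bar a(S,S'):=a(S,S')/(|S||S'|)$, and let $\delta(a):=\min_{v\in V}a(v,V)$. By $\alpha\ll\beta$ we mean that $\alpha>0$ is sufficiently small in terms of $\beta$ and of any constants further to the right. The constants hidden in $O(\cdot)$ depend only on $r$, and $o(1)$ refers to $n\to\infty$ with all other constants fixed.

\subsection{Proof overviews}

As in~\cite{BMS,SWY}, we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We first rescale the weights so that $t$ becomes $0$ and $1$ stays fixed. A clique is then heavy when its weight is positive, and the degree threshold for a factor becomes $n/r-1$. Sun, Wei and Yang~\cite{SWY} work with the heavy faces of a tetrahedron. We go one dimension up and regard copies of $K_r$ as the faces of a $K_{r+1}$. Both halves of the absorption argument then rest on one observation (Proposition~\ref{prop:faces}).
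\begin{quote}
\emph{If a vertex $u$ sends weight more than $1$ to an $r$-set $T$, and no exchange of a vertex of $T$ for $u$ increases the weight of $T$, then all faces of $T+u$ are heavy.}
\end{quote}

\noindent\textbf{Absorbing.}
It is enough to show that any two vertices are reachable in the sense of Lo and Markstr\"om~\cite{LM}. This is the obstacle to larger $r$ singled out in~\cite{SWY}. We reduce it to finding, for a given cut, many pairs of heavy cliques which differ only in two vertices on opposite sides. We start from the heavy cliques crossing the cut and pass to one whose weight can hardly be increased by an exchange. An average vertex sends weight at least $1-o(1)$ to this clique. So the observation applies, apart from a borderline case which we exclude directly. No regularity lemma is needed.

\medskip
\noindent\textbf{Almost cover.}
Following the extremal choice in~\cite{SWY}, we take a largest tiling and break ties by total weight. The difference is that our tiling is fractional. The faces of a $K_{r+1}$ cover it fractionally, so the observation lets us enlarge the tiling. Linear programming duality, a standard tool for hypergraph matchings (see~\cite{AFHRRS}), shows that we can get stuck only if about $(1-\frac1r)n$ vertices span no heavy clique. A theorem of Kahn~\cite{Kahn} then turns fractional tilings into an integral one.

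\medskip
\noindent\textbf{Extremal case.}
If about $(1-\frac1r)n$ vertices span few heavy cliques, then a second moment computation shows that the weights resemble those of the construction above. Here we use the exact degree bound and build the tiling directly.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three lemmas and proves the observation on faces. The three lemmas are proved in Sections~\ref{sec:almost}, \ref{sec:abs} and~\ref{sec:ext}. Section~\ref{sec:four}, which can be read on its own, proves Theorem~\ref{thm:four}.

\section{Proof of Theorem~\ref{thm:main} and Preliminaries}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

We work with the following rescaled form of the problem, in which $t$ no longer appears.

\begin{defn}[Weighting]
An \emph{$r$-weighting} of a finite set $V$ is a function $a:\binom V2\to[-r^2,1]$. A \emph{heavy set} is an $r$-set $T\subseteq V$ with $a(T)>0$. A \emph{tiling} is a family of disjoint heavy sets, and a subset of $V$ is \emph{tileable} if it is the union of a tiling.
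\end{defn}

Since all weights are at most $1$, no heavy set contains a pair of weight $-r^2$.

\begin{defn}[Absorbing set]
Given an $r$-weighting of an $n$-set $V$, we call $A\subseteq V$ a \emph{$\xi$-absorbing set} if $A\cup R$ is tileable for every $R\subseteq V\setminus A$ such that $|R|\le\xi n$ and $r$ divides $|A\cup R|$.
\end{defn}

\begin{lemma}[Absorbing lemma]\label{lem:abs}
For all $r\ge3$ and $\eps>0$ there is $\xi>0$ such that, for sufficiently large $n$, every $r$-weighting $a$ of an $n$-set with $\delta(a)\ge n/r-2$ has a $\xi$-absorbing set of size at most $\eps n$.
\end{lemma}

The second lemma covers almost all vertices unless some large set contains very few heavy sets.

\begin{lemma}[Almost cover]\label{lem:almost}
For all $r\ge2$ and $\xi>0$ there is a constant $C$ such that every $r$-weighting $a$ of an $n$-set $V$ has either a tiling covering at least $(1-\xi)n$ vertices, or a set $Z\subseteq V$ with $|Z|\ge(r-1)\delta(a)-C$ which contains at most $Cn^{r-1}$ heavy sets.
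\end{lemma}

An $r$-weighting of an $n$-set is \emph{$\gamma$-extremal} if some set of at least $(1-\frac1r-\gamma)n$ vertices contains at most $\gamma n^r$ heavy sets.

\begin{lemma}[Extremal case]\label{lem:ext}
For every $r\ge3$ there is $\gamma>0$ such that, for sufficiently large $n$, every $\gamma$-extremal $r$-weighting $a$ of an $n$-set with $\delta(a)>\lfloor n/r\rfloor-1$ has $\lfloor n/r\rfloor$ disjoint heavy sets.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Define an $r$-weighting of $V:=V(G)$ by
\[
a(e):=\max\Big\{\frac{w(e)-t}{1-t},\,-r^2\Big\}.
\]
Then $\delta(a)\ge(\delta^w(G)-t(n-1))/(1-t)>k-1$. A heavy set contains no pair of weight $-r^2$, so it spans a $t$-heavy $K_r$ in $G$. It therefore suffices to find $k$ disjoint heavy sets in any $r$-weighting of an $n$-set with $\delta(a)>k-1$.

We may assume that $k=\lfloor n/r\rfloor$. Indeed, add $m:=\lfloor\frac{n-rk}{r-1}\rfloor$ new vertices and give weight $1$ to all new pairs. Then $k+m=\lfloor\frac{n+m}r\rfloor$ and all degrees exceed $k+m-1$. Among $k+m$ disjoint heavy sets, at least $k$ avoid the new vertices.

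If $r=2$, the pairs of positive weight form a graph of minimum degree at least $\lfloor n/2\rfloor$. It has a matching of size $\lfloor n/2\rfloor$ by Dirac's theorem, applied after adding a universal vertex if $n$ is odd.

Let $r\ge3$ and take $\gamma$ from Lemma~\ref{lem:ext}. By that lemma we may assume that $a$ is not $\gamma$-extremal. Lemma~\ref{lem:abs} gives $\xi=\xi(r)>0$ and a $\xi$-absorbing set $A$ with $|A|\le\gamma n/r$. Obtain $V'$ from $V\setminus A$ by deleting any $n-rk<r$ vertices. Let $a'$ be the restriction of $a$ to $V'$, and let $C=C(r,\xi)$ be as in Lemma~\ref{lem:almost}. For large $n$ we have $Cn^{r-1}\le\gamma n^r$ and
\[
(r-1)\delta(a')-C\ge(r-1)\Big(\frac nr-2-\frac{\gamma n}r-r\Big)-C\ge\Big(1-\frac1r-\gamma\Big)n.
\]
Thus the second outcome of Lemma~\ref{lem:almost} is impossible for $a'$, and some tiling in $V'$ covers all but a set $R\subseteq V'$ of at most $\xi n$ vertices. As $|A\cup V'|=rk$, the size of $A\cup R$ is divisible by $r$. Hence $A\cup R$ is tileable, and we obtain $k$ disjoint heavy sets in total.
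\end{proof}

\subsection{Heavy faces of an $(r+1)$-clique}

The \emph{faces} of an $(r+1)$-set $Q$ are the sets $Q-v$ with $v\in Q$.

\begin{prop}\label{prop:faces}
Let $a$ be an $r$-weighting with $r\ge2$, and let $\eps\ge0$. Let $T$ be an $r$-set, $u\notin T$ and $Q:=T+u$. Suppose that $a(Q-v)\le a(T)+\eps$ for every $v\in T$. Then the following hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{f1} $a(v,Q)\ge a(u,T)-\eps$ for every $v\in Q$.
\item\label{f2} If $a(u,T)>\eps$, then at most one face of $Q$ is not heavy.
\item\label{f3} If $a(u,T)>1+\eps$, then every face of $Q$ is heavy.
\end{enumerate}
\end{prop}

\begin{proof}
For \ref{f1}, we have $a(v,Q)=a(Q)-a(Q-v)\ge a(Q)-a(T)-\eps=a(u,T)-\eps$.

In \ref{f2}, the $r+1\ge3$ numbers $a(v,Q)$ are positive and sum to $2a(Q)$. So at most one of them is at least $a(Q)$, and $a(Q-v)>0$ for every other $v$.

In \ref{f3}, every vertex has degree more than $1$ inside $Q$. Deleting one vertex lowers each degree by at most $1$. Hence all degrees inside any face are positive, and the face is heavy.
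\end{proof}

\section{Almost cover}\label{sec:almost}

A \emph{fractional matching} of a hypergraph is a nonnegative function $\phi$ on its edges with $\sum_{T\ni v}\phi(T)\le1$ for each vertex $v$. Its \emph{size} is $\sum_T\phi(T)$, and it is \emph{perfect} if equality holds at every vertex. A \emph{fractional tiling} is a fractional matching of the hypergraph of heavy sets. We first prove the fractional form of Lemma~\ref{lem:almost}.

\begin{lemma}\label{lem:frac}
Let $r\ge2$. Every $r$-weighting $a$ of a set $V$ has either a perfect fractional tiling, or a set $Z\subseteq V$ with $|Z|\ge(r-1)(\delta(a)-2r)$ which contains no heavy set.
\end{lemma}

\begin{proof}
Among the fractional tilings of maximum size, choose $\phi$ maximizing $\sum_T\phi(T)a(T)$. Put $\nu(v):=1-\sum_{T\ni v}\phi(T)$ and $L:=\{v:\nu(v)>0\}$. We may assume that $L\ne\emptyset$.

By linear programming duality and complementary slackness, there is $f:V\to[0,\infty)$ such that
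\begin{itemize}
\item $\sum_{v\in T}f(v)\ge1$ for every heavy set $T$, with equality if $\phi(T)>0$;
\item $f(v)=0$ for every $v\in L$.
\end{itemize}
The set $Z:=\{v:f(v)=0\}$ contains $L$ and contains no heavy set. It remains to bound its size.

\begin{claim}\label{cl:u}
Some $u\in L$ satisfies $\sum_{v\in V}\nu(v)a(uv)\le r$.
\end{claim}

\begin{proof}
Suppose not, and let $A\subseteq L$ with $1\le|A|<r$. As $\nu(v)a(uv)\le1$ for all $u,v$,
\[
\sum_{v\in L\setminus A}\nu(v)a(v,A)=\sum_{u\in A}\sum_{v\notin A}\nu(v)a(uv)>|A|(r-|A|)>0.
\]
So $a(v,A)>0$ for some $v\in L\setminus A$. Starting from one vertex and adding such vertices one at a time, we obtain a heavy set inside $L$, a contradiction.
\end{proof}

Fix $u$ as in Claim~\ref{cl:u}. Let $\mathcal P$ be the family of heavy sets $T$ with $\phi(T)>0$, $u\notin T$ and $a(u,T)>0$.

\begin{claim}\label{cl:P}
Every $T\in\mathcal P$ satisfies $|T\cap Z|\ge r-1$ and $a(u,T)\le1$.
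\end{claim}

\begin{proof}
Let $Q:=T+u$ and $v\in T$. If $a(Q-v)>a(T)$, then $Q-v$ is heavy, and moving the amount $\min\{\phi(T),\nu(u)\}$ from $T$ to $Q-v$ contradicts the choice of $\phi$. Thus Proposition~\ref{prop:faces} applies with $\eps=0$. Moreover, the sum of $f$ over $Q-v$ equals $1-f(v)$, so $v\in Z$ whenever $Q-v$ is heavy. Now Proposition~\ref{prop:faces}\,\ref{f2} gives $|T\cap Z|\ge r-1$. If $a(u,T)>1$, then Proposition~\ref{prop:faces}\,\ref{f3} gives $T\subseteq Z$, which is impossible.
\end{proof}

The heavy sets containing $u$ contribute at most $r-1$ to $\sum_T\phi(T)a(u,T)$. By the two claims,
\[
\delta(a)\le a(u,V)=\sum_{v\in V}\nu(v)a(uv)+\sum_T\phi(T)a(u,T)\le2r+\sum_{T\in\mathcal P}\phi(T).
\]
Hence $|Z|\ge\sum_{T\in\mathcal P}\phi(T)|T\cap Z|\ge(r-1)(\delta(a)-2r)$.
\end{proof}

For rounding we use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Kahn}}]\label{thm:kahn}
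For all $r\ge2$ and $\xi>0$ there is $\sigma>0$ with the following property. Let $\phi$ be a fractional matching of an $r$-uniform hypergraph such that $\sum_{T\supseteq e}\phi(T)<\sigma$ for every pair $e$ of distinct vertices. Then the hypergraph has a matching with at least $(1-\xi)\sum_T\phi(T)$ edges.
\end{theorem}

To meet the condition on pairs, we average several fractional tilings and forbid a pair once it has been used too much. This is a known device for hypergraph matchings; compare~\cite{LWY}.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:almost}}]
Take $\sigma$ from Theorem~\ref{thm:kahn}, an integer $N>2/\sigma$, and $C:=3r^4N$. We try to construct perfect fractional tilings $\phi_1,\dots,\phi_N$ in turn. At step $i$, call a pair $e$ \emph{saturated} if $\sum_{j<i}\sum_{T\supseteq e}\phi_j(T)\ge1$. Each vertex lies in at most $(r-1)N$ saturated pairs. Let $a_i$ be obtained from $a$ by giving weight $-r^2$ to all saturated pairs. Then
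\[
\delta(a_i)\ge\delta(a)-(r^2+1)(r-1)N,
\]
and the heavy sets of $a_i$ are precisely the heavy sets of $a$ which contain no saturated pair.

Apply Lemma~\ref{lem:frac} to $a_i$. If it gives a set $Z$, then $|Z|\ge(r-1)\delta(a)-C$. Every heavy set of $a$ inside $Z$ contains a saturated pair, so there are at most $Cn^{r-1}$ of them and we are done. Otherwise let $\phi_i$ be a perfect fractional tiling for $a_i$.

If all $N$ steps succeed, then $\sum_{j\le N}\sum_{T\supseteq e}\phi_j(T)\le2$ for every pair $e$. Theorem~\ref{thm:kahn}, applied to the perfect fractional tiling $\frac1N\sum_j\phi_j$, gives a tiling covering at least $(1-\xi)n$ vertices.
\end{proof}

\section{Building an absorbing set}\label{sec:abs}

An \emph{absorber} for an $r$-set $S$ is a nonempty set $A_S\subseteq V\setminus S$ such that both $A_S$ and $A_S\cup S$ are tileable. Chang, Han, Kohayakawa, Morris and Mota extended a lemma of Nenadov and Pehova~\cite{NP} to hypergraphs. For perfect matchings in the hypergraph of heavy sets, their result reads as follows.

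\begin{lemma}[{\cite[Lemma 4.3]{CHKMM}}]\label{lem:NP}
For all $r\ge2$ and $\zeta>0$ there is $\xi>0$ such that the following holds for sufficiently large $n$. Suppose that, in an $r$-weighting of an $n$-set,
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{np1} every $r$-set has at least $\zeta n$ pairwise disjoint absorbers, and
\item\label{np2} every vertex $v$ lies in at least $\zeta n$ heavy sets which pairwise meet only in $v$.
\end{enumerate}
Then there is a $\xi$-absorbing set of size at most $\zeta n$.
\end{lemma}

\subsection{Constructing absorbers}

We use the reachability of~\cite{LM}, in the form in which it appears in~\cite{SWY}.

\begin{defn}[Reachability]
A \emph{connector} for distinct vertices $x,y$ is a set $D\subseteq V\setminus\{x,y\}$ such that $D+x$ and $D+y$ are both tileable. We say that $x,y$ are \emph{$(m,s)$-reachable} if every set $F\subseteq V\setminus\{x,y\}$ with $|F|\le m$ is disjoint from some connector for $x,y$ of size at most $rs-1$.
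\end{defn}

\begin{lemma}\label{lem:reach}
For every $r\ge3$ there are $\beta>0$ and $s\in\N$ such that, for sufficiently large $n$ and every $r$-weighting $a$ of an $n$-set with $\delta(a)\ge n/r-2$, any two vertices are $(\beta n,s)$-reachable.
\end{lemma}

Lemma~\ref{lem:abs} follows by the usual construction of absorbers from connectors.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:abs}}]
Take $\beta$ and $s$ from Lemma~\ref{lem:reach}, with $\beta\le1/2$, and put $\zeta:=\min\{\eps,\beta/(2r^2s)\}$. We verify the hypotheses of Lemma~\ref{lem:NP}. By reachability, each vertex lies in a heavy set avoiding any prescribed set of at most $\beta n$ other vertices. A greedy choice gives~\ref{np2}.

For \ref{np1}, let $S=\{x_1,\dots,x_r\}$ and let $F$ be a set of at most $\beta n/2$ other vertices. Choose a heavy set $T=\{y_1,\dots,y_r\}$ outside $F\cup S$. Then choose pairwise disjoint connectors $D_i$ for $x_i,y_i$ outside $F\cup S\cup T$, each of size at most $rs-1$. The set $A_S:=T\cup D_1\cup\dots\cup D_r$ splits into the tileable sets $D_i+y_i$, and $A_S\cup S$ splits into $T$ and the tileable sets $D_i+x_i$. So $A_S$ is an absorber of size at most $r^2s$ which avoids $F$. Repeating this gives at least $\zeta n$ disjoint absorbers.
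\end{proof}

\subsection{Reachability and cuts}

A \emph{bridge} for a set $X\subseteq V$ is an $(r+1)$-set $Q$ with vertices $x\in Q\cap X$ and $y\in Q\setminus X$ such that both $Q-x$ and $Q-y$ are heavy. The main step towards Lemma~\ref{lem:reach} is the following.

\begin{lemma}\label{lem:cut}
For all $r\ge3$ and $0<\alpha\le1/2$ there is $\eta\in(0,1)$ such that the following holds for sufficiently large $n$. Let $a$ be an $r$-weighting of an $n$-set $V$ with $\delta(a)\ge n/r-2$. If $X\subseteq V$ satisfies $|X|=1$ or $\alpha n\le|X|\le n/2$, then $X$ has at least $\eta|X|n^r$ bridges.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:reach}}]
Let $\eta_1$ be given by Lemma~\ref{lem:cut} with $1/2$ in place of $\alpha$. Put $\alpha:=\eta_1/4$, let $\eta_2\le\eta_1$ be given by the lemma for this $\alpha$, and set $\beta:=\alpha\eta_2/4$ and $s:=\lceil1/\beta\rceil+2$.

For distinct $x,y$, let $b(x,y)\le n^{r-1}$ count the $(r-1)$-sets $A\subseteq V\setminus\{x,y\}$ for which $A+x$ and $A+y$ are both heavy. Let $\Gamma$ be the graph on $V$ whose edges are the pairs with $b(x,y)\ge\eta_2n^{r-1}/2$. The number of bridges for a set $X$ is at most
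\[
\sum_{x\in X}\sum_{y\notin X}b(x,y)\le e_\Gamma(X,V\setminus X)\,n^{r-1}+\tfrac12\eta_2|X|n^r.
\]
Hence Lemma~\ref{lem:cut} shows that $\Gamma$ has minimum degree at least $\eta_1n/2=2\alpha n$, and that
\begin{equation}\label{eq:expand}
e_\Gamma(X,V\setminus X)\ge2\beta n^2\qquad\text{whenever }\alpha n\le|X|\le(1-\alpha)n.
\end{equation}

Fix distinct $x,y$ and a set $F\subseteq V\setminus\{x,y\}$ with $|F|\le\beta n$. For $j\ge1$ let $B_j$ be the ball of radius $j$ around $x$ in $\Gamma-F$. Then $|B_1|\ge\alpha n$. If $|B_j|\le(1-\alpha)n$, then by \eqref{eq:expand} at least $2\beta n$ vertices outside $B_j$ have a neighbour in $B_j$, so $|B_{j+1}|\ge|B_j|+\beta n$. Therefore $|B_{s-1}|>(1-\alpha)n$, and $B_{s-1}$ contains a neighbour of $y$. Thus $\Gamma-F$ has a path $x=x_0,x_1,\dots,x_\ell=y$ with $\ell\le s$.

For $i=1,\dots,\ell$ in turn, choose a set $A_i$ counted by $b(x_{i-1},x_i)$ which avoids $F$, the path and the sets already chosen. This is possible because at most $(\beta n+rs+1)n^{r-2}<\eta_2n^{r-1}/2$ sets are excluded. Let $D:=\{x_1,\dots,x_{\ell-1}\}\cup A_1\cup\dots\cup A_\ell$. The sets $A_i+x_{i-1}$ tile $D+x$ and the sets $A_i+x_i$ tile $D+y$. So $D$ is a connector of size $r\ell-1$ which avoids $F$.
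\end{proof}

\subsection{Proof of Lemma~\ref{lem:cut}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cut}}]
Choose $1/n\ll\eta\ll\eps\ll\alpha,1/r$ and suppose that $X$ has fewer than $\eta|X|n^r$ bridges. We refer to $X$ and $Y:=V\setminus X$ as the two \emph{sides}, and call an $r$-set \emph{crossing} if it meets both. Define $h>0$ by
\[
h:=\begin{cases}\frac18+(r-1)\frac{a(x,V)}n&\text{if }X=\{x\},\\[2pt] \frac18&\text{if }\alpha n\le|X|\le n/2.\end{cases}
\]

\begin{claim}\label{cl:start}
At least $\eps|X|n^{r-1}$ crossing sets have weight at least $h$.
\end{claim}

\begin{proof}
Let $P\in\{X,Y,V\}$. Choose $z_1\in X$, $z_2\in Y$ and $z_3,\dots,z_r\in P$ uniformly and independently, and put $\Sigma:=\sum_{i<j}a(z_iz_j)$. We show that $\E\Sigma\ge h+\frac18$ for a suitable $P$.

If $X=\{x\}$, take $P=Y$. Since $\bar a(Y,Y)\ge\frac1r-o(1)$ and $\frac1r\binom{r-1}2\ge\frac13$,
\[
\E\Sigma=(r-1)\frac{a(x,V)}{n-1}+\binom{r-1}2\bar a(Y,Y)\ge h+\frac18.
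\]

Now let $\alpha n\le|X|\le n/2$ and $b:=\bar a(X,Y)$. If $b\ge0$, take $P=V$. Each pair other than $z_1z_2$ has expected weight at least $\delta(a)/n$, so $\E\Sigma\ge\frac1r(\binom r2-1)-o(1)\ge\frac14$. If $b<0$, take $P=X$. From $\bar a(X,X)|X|+b|Y|\ge\delta(a)$ and $|X|\le n/2\le|Y|$ we obtain
\begin{equation}\label{eq:XX}
1\ge\bar a(X,X)\ge\frac2r+|b|-o(1).
\end{equation}
Consequently $\E\Sigma\ge\binom{r-1}2(\frac2r+|b|)-(r-1)|b|-o(1)$. For $r\ge4$ this is at least $\frac32-o(1)$. For $r=3$ it equals $\frac23-|b|-o(1)$, which is at least $\frac13-o(1)$ by \eqref{eq:XX}. So again $\E\Sigma\ge\frac14$.

As $\Sigma\le r^2/2$ and $h>0$, it follows in all cases that $\PP(\Sigma\ge h)\ge1/(4r^2)$. The $z_i$ are distinct with probability $1-o(1)$, and $|Y|,|P|\ge\alpha n$. So at least $|X|(\alpha n)^{r-1}/(5r^2\,r!)\ge\eps|X|n^{r-1}$ crossing sets have weight at least $h$.
\end{proof}

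We next find a crossing set whose weight can hardly be increased.

\begin{claim}\label{cl:T}
There are a crossing set $T$ with $a(T)\ge h$ and a set $N_0\subseteq V\setminus T$ with $|N_0|\ge(1-(r+2)\eps)n$ such that, for all $u\in N_0$ and $v\in T$,
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{Ta} if $T+u-v$ is heavy, then $u$ and $v$ lie on the same side;
\item\label{Tb} $a(T+u-v)\le a(T)+\eps$.
\end{enumerate}
\end{claim}

\begin{proof}
For $i\ge0$ let $\cF_i$ be the family of crossing sets of weight at least $h+i\eps$. It is empty for $i\ge r^2/\eps$. Take the least $i$ with $|\cF_{i+1}|\le\eps|\cF_i|$. Then $|\cF_i|\ge\eps^i|\cF_0|>0$, so $i<r^2/\eps$, and Claim~\ref{cl:start} gives $|\cF_i|\ge\eps^{1+r^2/\eps}|X|n^{r-1}$.

Call $(T,u)\in\cF_i\times V$ \emph{exceptional} if $u\in T$, or $T+u$ is a bridge, or $T+u$ has a face in $\cF_{i+1}$. Each $(r+1)$-set arises from at most $r+1$ pairs $(T,u)$. Since $1/n\ll\eta\ll\eps$, the number of exceptional pairs is at most
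\[
r|\cF_i|+(r+1)\eta|X|n^r+(r+1)n|\cF_{i+1}|\le(r+2)\eps n|\cF_i|.
\]
Fix $T\in\cF_i$ lying in at most $(r+2)\eps n$ exceptional pairs, and let $N_0$ consist of those $u$ for which $(T,u)$ is not exceptional.

Let $u\in N_0$ and $v\in T$. As $T$ is heavy and $T+u$ is not a bridge, \ref{Ta} holds. If $T+u-v$ is not heavy, \ref{Tb} is trivial. If it is heavy, then it is crossing by \ref{Ta}. It does not lie in $\cF_{i+1}$, so its weight is less than $h+(i+1)\eps\le a(T)+\eps$.
\end{proof}

By \ref{Tb}, Proposition~\ref{prop:faces} applies to $T$ and any $u\in N_0$. Since $T$ is crossing, \ref{Ta} shows that some face of $T+u$ is not heavy. Hence $a(u,T)\le1+\eps$ for all $u\in N_0$. On the other hand,
\[
\sum_{u\in V}a(u,T)=\sum_{v\in T}a(v,V)\ge n-2r,
\]
and each vertex outside $N_0$ contributes at most $r$ to the left side. So the nonnegative numbers $1+\eps-a(u,T)$, for $u\in N_0$, have sum $O(\eps)n$. It follows that
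\[
N:=\{u\in N_0:a(u,T)\ge1-\sqrt\eps\}\qquad\text{satisfies}\qquad|N|\ge(1-O(\sqrt\eps))n>(1-\alpha)n.
\]
By Proposition~\ref{prop:faces}\,\ref{f2} and \ref{Ta}, each $u\in N$ lies on the same side as at least $r-1>r/2$ vertices of $T$. Thus $N$ is contained in one side. This is a contradiction if $\alpha n\le|X|\le n/2$.

We are left with the case $X=\{x\}$, in which $x\in T$ and $N\subseteq Y$. Let $u\in N$ and $Q:=T+u$. By \ref{Ta} we have $a(Q-x)\le0$, and therefore
\begin{equation}\label{eq:upper}
a(T)=a(Q-x)+a(x,Q)-a(u,T)\le r-1+\sqrt\eps.
\end{equation}
By Proposition~\ref{prop:faces}\,\ref{f1}, every $v\in Q-x$ has $a(v,Q-x)\ge a(u,T)-\eps-1\ge-2\sqrt\eps$. These $r$ degrees sum to $2a(Q-x)\le0$, so $a(u,Q-x)\le2r\sqrt\eps$. Hence
\[
a(ux)=a(u,T)-a(u,Q-x)\ge1-O(\sqrt\eps).
\]
This holds for all $u\in N$, and all weights are at least $-r^2$, so $a(x,V)\ge(1-O(\sqrt\eps))n$. But then $a(T)\ge h\ge r-1+\frac18-O(\sqrt\eps)$, contrary to \eqref{eq:upper}.
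\end{proof}

\section{The extremal case}\label{sec:ext}

We begin with tilings which cover only a small part of the vertex set. This is the only place where the exact degree bound is needed when $r\ge3$.

\begin{lemma}\label{lem:small}
Let $r\ge2$ and $p\ge1$ be integers and let $n\ge4r^4p$. Every $r$-weighting $a$ of an $n$-set $V$ with $\delta(a)>p-1$ has $p$ disjoint heavy sets.
\end{lemma}

\begin{proof}
By averaging, any set of at least $r$ vertices with positive total weight contains a heavy set. This settles $p=1$. Let $p\ge2$ and use induction.

Suppose first that $a(x,V)\ge n/(4r)$ for some vertex $x$. All degrees inside $V-x$ exceed $p-2$, so $V-x$ contains $p-1$ disjoint heavy sets. Let $R$ be the set of the other vertices of $V-x$. Then $a(x,R)\ge n/(4r)-rp\ge n/(8r)$. Also $a(v,R)\ge-rp$ for each $v\in R$, so the average weight of a pair in $R$ is at least $-2rp/n\ge-1/(2r^3)$. Hence $x$ and a random $(r-1)$-subset of $R$ form a set of expected weight at least
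\[
\frac{r-1}{8r}-\binom{r-1}2\frac1{2r^3}>0,
\]
and we find one more heavy set.

Otherwise all degrees are less than $n/(4r)$. Let $S$ be the union of $p-1$ disjoint heavy sets, which exist by induction. Then
\[
a(V\setminus S)=a(V)-\sum_{v\in S}a(v,V)+a(S)>\frac{(p-1)n}2-\frac{(p-1)n}4-\frac{r^4(p-1)^2}2>0,
\]
so $V\setminus S$ contains a heavy set.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:ext}}]
Choose $1/n\ll\gamma\ll1/r$, and put $\beta:=\gamma^{1/4}$ and $k:=\lfloor n/r\rfloor$. Let $Z$ be a set of at least $(1-\frac1r-\gamma)n$ vertices containing at most $\gamma n^r$ heavy sets, and let $W_0:=V\setminus Z$.

\begin{claim}\label{cl:structure}
We have $|W_0|=n/r+O(\beta^2)n$, and
\[
\sum_{e\in\binom Z2}|a(e)|=O(\beta^2)n^2,\qquad\sum_{u\in Z}\sum_{v\in W_0}(1-a(uv))=O(\beta^2)n^2.
\]
\end{claim}

\begin{proof}
Choose $z_1,\dots,z_r\in Z$ uniformly and independently, and put $\Sigma:=\sum_{i<j}a(z_iz_j)$. We have $\PP(\Sigma>0)=O(\gamma)$ and $|\Sigma|=O(1)$, so $\E\max\{\Sigma,0\}=O(\gamma)$. Every vertex $v$ satisfies $a(v,Z)\ge\delta(a)-|W_0|\ge-2\gamma n$, so $\E\Sigma\ge-O(\gamma)$. It follows that $\E|\Sigma|=O(\gamma)$, and hence $\E\Sigma^2=O(\gamma)$.

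Expand $\Sigma^2$. The product of the terms for two disjoint index pairs has expectation $\bar a(Z,Z)^2\ge0$. For two pairs sharing one index the expectation is $\E\big[\bar a(\{z_1\},Z)^2\big]\ge0$. Therefore $\E\big[a(z_1z_2)^2\big]\le\E\Sigma^2=O(\gamma)$, and the Cauchy--Schwarz inequality gives the bound on the first sum.

Summing the degrees of the vertices of $Z$, we get
\[
0\le\sum_{u\in Z}\sum_{v\in W_0}(1-a(uv))\le|Z|\big(|W_0|-\delta(a)\big)+2a(Z)\le|Z|\Big(|W_0|-\frac nr\Big)+O(\beta^2)n^2.
\]
Since $|Z|\ge n/2$ and $|W_0|\le n/r+\gamma n$, the other two assertions follow.
\end{proof}

Call a pair \emph{faulty} if it lies in $Z$ and has weight below $-1/r$, or joins $Z$ to $W_0$ and has weight below $1-1/r$. By Claim~\ref{cl:structure} there are $O(\beta^2)n^2$ faulty pairs, so $O(\beta)n$ vertices lie in more than $\beta n$ of them. Delete these vertices from $Z$ and $W_0$ to obtain $U$ and $W$, respectively. If $|W|>k$, delete further vertices from $W$ until $|W|=k$. Put $B:=V\setminus(U\cup W)$ and $p:=k-|W|\ge0$. Both $|B|$ and $p$ are $O(\beta)n$. We build the tiling in three steps.

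\medskip
\textbf{Step 1. Heavy sets avoiding $W$.}
All degrees inside $V\setminus W$ exceed $k-1-|W|=p-1$, and $|V\setminus W|\ge n/2\ge4r^4p$. By Lemma~\ref{lem:small} we can choose $p$ disjoint heavy sets in $V\setminus W$; if $p=0$ there is nothing to choose.

\medskip
\textbf{Step 2. Covering $B$.}
We cover the remaining vertices of $B$ one at a time, each together with one vertex of $W$ and $r-2$ vertices of $U$. Let $v$ be the next vertex, and let $U'\subseteq U$ and $W'\subseteq W$ be the sets of vertices not used so far. Only $O(\beta)n$ vertices lie outside $U'\cup W'$. By Claim~\ref{cl:structure}, we have $|W'|=n/r+O(\beta)n$ and $|U'|=(r-1)n/r+O(\beta)n$. Moreover $\bar a(U',W')\ge1-O(\beta)$, and the average weight of a pair in $U'$ is at least $-O(\beta)$.

Put $y:=\bar a(\{v\},W')$ and $z:=\bar a(\{v\},U')\le1$. The degree condition at $v$ gives $y+(r-1)z\ge1-O(\beta)$. So the set formed by $v$, a random vertex of $W'$ and a random $(r-2)$-subset of $U'$ has expected weight at least
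\[
y+(r-2)z+(r-2)-O(\beta)\ge r-1-z-O(\beta)\ge r-2-O(\beta)>0.
\]
Thus a heavy set of the required form exists.

\medskip
\textbf{Step 3. Completing the tiling.}
Let $U'\subseteq U$ and $W'\subseteq W$ be the sets of unused vertices after Step~2, and let $m:=|W'|=n/r+O(\beta)n$. We have chosen $p+|W|-m=k-m$ heavy sets, and they cover $B$. Hence $|U'|\ge(r-1)m$. Choose disjoint $m$-sets $U_1,\dots,U_{r-1}\subseteq U'$.

Start with the $m$ singletons of $W'$. For $i=1,\dots,r-1$, we add a different vertex of $U_i$ to each of the $m$ current sets without creating a faulty pair. Each current set rules out at most $r\beta n<m/2$ vertices of $U_i$, and each vertex of $U_i$ rules out at most $\beta n<m/2$ current sets. So Hall's theorem provides the required perfect matching. We end with $m$ disjoint $r$-sets, each of weight at least $(r-1)-\frac1r\binom r2>0$. Together with the earlier sets, they form a tiling of size $k$.
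\end{proof}

\section{Packing tetrahedrons for every $n$}\label{sec:four}

Balogh, Kemkes, Lee and Young~\cite{BKLY} obtain $K_{pq}$-factors by contracting the cliques of a $K_p$-factor. For $p=q=2$ this idea gives the exact threshold, provided that we contract a perfect matching of maximum weight.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:four}}]
Let $n=4k$ and $V:=V(G)$, and define the \emph{cost} $c(e):=\frac{1-w(e)}{1-t}\ge0$. The hypothesis says that $c(v,V)<3k$ for every $v$. A $4$-set $T$ spans a $t$-heavy clique exactly when $c(T)<6$.

Let $P_1,\dots,P_{2k}$ be a perfect matching of minimum total cost, and put $\ell_i:=c(P_i)$ and $c_{ij}:=c(P_i,P_j)$ for $i\ne j$. The four pairs between $P_i$ and $P_j$ form two matchings, each of cost at least $\ell_i+\ell_j$. Together with the degree condition, this gives
\begin{equation}\label{eq:pairs}
c_{ij}\ge2\ell_i+2\ell_j,\qquad R_i:=2\ell_i+\sum_{j\ne i}c_{ij}<6k.
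\end{equation}
In particular $4k\ell_i\le R_i$, so $\ell_i<3/2$ for all $i$.

Let $H$ be the graph on $\{1,\dots,2k\}$ in which $ij$ is an edge if $c_{ij}+\ell_i+\ell_j<6$. We need a perfect matching of $H$. Among the maximum matchings of $H$ choose $M$ minimizing $\sum_{x\in V(M)}\ell_x$. Suppose that $M$ misses two vertices $i,j$, where $\ell_i\ge\ell_j$. Put $\theta:=(\ell_i-\ell_j)/9\in[0,\frac16)$, and for $x\ne i,j$ let
\[
g(x):=(\tfrac12+\theta)c_{ix}+(\tfrac12-\theta)c_{jx}.
\]

\begin{claim}\label{cl:g}
If $x\ne i,j$ is not a common neighbour of $i$ and $j$ in $H$, then $g(x)\ge3$.
\end{claim}

\begin{proof}
If $ix\notin E(H)$, then by \eqref{eq:pairs},
\begin{align*}
g(x)&\ge(\tfrac12+\theta)(6-\ell_i-\ell_x)+(1-2\theta)(\ell_j+\ell_x)\\
&=3+\Big(\theta(6-\ell_i)-\frac{\ell_i-\ell_j}2\Big)+(\tfrac12-2\theta)\ell_j+(\tfrac12-3\theta)\ell_x\ge3,
\end{align*}
because $6-\ell_i>9/2$ and $\theta<1/6$. If $jx\notin E(H)$, then
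\[
g(x)\ge(1+2\theta)(\ell_i+\ell_x)+(\tfrac12-\theta)(6-\ell_j-\ell_x)\ge3+\ell_i-6\theta-\frac{\ell_j}2=3+\frac{\ell_i}3+\frac{\ell_j}6\ge3.\qedhere
\]
\end{proof}

Now let $y$ be a common neighbour of $i$ and $j$. Since $M$ is maximum, it contains an edge $xy$, and $x$ is adjacent to neither $i$ nor $j$. Replacing $xy$ by $jy$ gives another maximum matching, so $\ell_x\le\ell_j\le\ell_i$. For each $q\in\{i,j\}$ we obtain
\[
c_{qx}+c_{qy}\ge(6-\ell_q-\ell_x)+2\ell_q\ge6,
\]
and hence $g(x)+g(y)\ge6$. These edges $xy$ are disjoint, and Claim~\ref{cl:g} applies to all other vertices apart from $i$ and $j$. Thus $\sum_{x\ne i,j}g(x)\ge3(2k-2)$. As $ij\notin E(H)$,
\[
(\tfrac12+\theta)R_i+(\tfrac12-\theta)R_j=c_{ij}+\ell_i+\ell_j+2\theta(\ell_i-\ell_j)+\sum_{x\ne i,j}g(x)\ge6k,
\]
which contradicts \eqref{eq:pairs}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} settles Conjecture~\ref{conj} with the optimal degree bound. The one restriction that remains is $n\ge n_0(r)$, which Theorem~\ref{thm:HS} does not need. We expect that it is unnecessary here as well.

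\begin{conjecture}\label{conj:all}
For all $r\ge2$, $n\in r\N$ and $t\in(0,1)$, every edge-weighted complete graph $G$ on $n$ vertices with $\delta^w(G)>(\frac1r+(1-\frac1r)t)n-1$ has a $t$-heavy $K_r$-factor.
\end{conjecture}

This holds for $r=2$ by Dirac's theorem and for $r=4$ by Theorem~\ref{thm:four}. For each other $r$, Theorem~\ref{thm:main} leaves finitely many values of $n$, which we have not been able to handle. Both absorption and Theorem~\ref{thm:kahn} require $n$ to be large, while the argument of Section~\ref{sec:four} relies on the first inequality in \eqref{eq:pairs}, which is special to pairs.

\begin{thebibliography}{99}\small

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov. Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels. \emph{J. Combin. Theory Ser. A}, 119:1200--1215, 2012.

\bibitem{BBL} J. Balogh, D. Brada\v c and B. Lidick\'y. Weighted Tur\'an theorems with applications to Ramsey--Tur\'an type of problems. arXiv:2302.07859.

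\bibitem{BCPT} J. Balogh, B. Csaba, A. Pluh\'ar and A. Treglown. A discrepancy version of the Hajnal--Szemer\'edi theorem. \emph{Combin. Probab. Comput.}, 30:444--459, 2021.

\bibitem{BKLY} J. Balogh, G. Kemkes, C. Lee and S. J. Young. Towards a weighted version of the Hajnal--Szemer\'edi theorem. \emph{Combin. Probab. Comput.}, 22:346--350, 2013. Long version: arXiv:1206.1376.

\bibitem{BMS} J. Balogh, T. Molla and M. Sharifzadeh. Triangle factors of graphs without large independent sets and of weighted graphs. \emph{Random Structures Algorithms}, 49:669--693, 2016.

\bibitem{BS} B. Bollob\'as and A. D. Scott. Problems and results on judicious partitions. \emph{Random Structures Algorithms}, 21:414--430, 2002.

\bibitem{CHKMM} Y. Chang, J. Han, Y. Kohayakawa, P. Morris and G. O. Mota. Factors in randomly perturbed hypergraphs. \emph{Random Structures Algorithms}, 60:153--165, 2022. Numbering as in arXiv:2008.01031.

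\bibitem{CH} K. Corr\'adi and A. Hajnal. On the maximal number of independent circuits in a graph. \emph{Acta Math. Acad. Sci. Hungar.}, 14:423--439, 1963.

\bibitem{Dirac} G. A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{HS} A. Hajnal and E. Szemer\'edi. Proof of a conjecture of P. Erd\H os. In \emph{Combinatorial Theory and its Applications II}, pages 601--623. North-Holland, 1970.

\bibitem{Kahn} J. Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{KK} H. A. Kierstead and A. V. Kostochka. A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring. \emph{Combin. Probab. Comput.}, 17:265--270, 2008.

\bibitem{KO} D. K\"uhn and D. Osthus. The minimum degree threshold for perfect graph packings. \emph{Combinatorica}, 29:65--107, 2009.

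\bibitem{LM} A. Lo and K. Markstr\"om. $F$-factors in hypergraphs via absorption. \emph{Graphs Combin.}, 31:679--712, 2015.

\bibitem{LWY} H. Lu, Y. Wang and X. Yu. A better bound on the size of rainbow matchings. \emph{J. Combin. Theory Ser. A}, 195:105700, 2023.

\bibitem{LR} C. M. L\"uders and C. Reiher. Weighted variants of the Andr\'asfai--Erd\H os--S\'os theorem. arXiv:1710.09652.

\bibitem{NP} R. Nenadov and Y. Pehova. On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem. \emph{SIAM J. Discrete Math.}, 34:1001--1010, 2020.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi. Perfect matchings in large uniform hypergraphs with large minimum collective degree. \emph{J. Combin. Theory Ser. A}, 116:613--636, 2009.

\bibitem{SWY} W. Sun, S. Wei and D. Yang. Packing tetrahedrons in edge-weighted graphs. arXiv:2506.07147, 2025.

\end{thebibliography}

\end{document}
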